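\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand\d{{\mathrm d}}
\renewcommand\pmod[1]{\;(\operatorname{mod}#1)}

\begin{document}

\title[A short proof of the Gallot--Moree--Zudilin theorem]%
{A short proof of the Gallot--Moree--Zudilin theorem\\
on the equation $1^k+2^k+\dots+(m-1)^k=m^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gallot, Moree and Zudilin bounded the solutions of the equation of the title
from below in terms of the continued fraction of $(\log2)/(2N)$, where $N$
divides~$k$. We give a short proof of their theorem, with the original
constants. The analytic part is reduced to one expansion of $x^k2^{-x}$ about
its maximum. The proof is self-contained, it does not need Moser's bound
$m>10^{10^6}$, and all its numerical steps can be checked by hand.
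\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

This note concerns the Erd\H{o}s--Moser equation
\begin{equation}
\label{EME}
1^k+2^k+\dots+(m-1)^k=m^k,
\end{equation}
whose only solution in positive integers is believed to be $1+2=3$. We call an
integer solution \emph{non-trivial} if $k\ge2$. Moser~\cite{Moser} proved in
1953 that a non-trivial solution has $m>10^{10^6}$, and Butske et
al.~\cite{BJM} pushed his method to $m>10^{9.3\cdot10^6}$. Continued fractions
were brought into the subject by Best and te Riele~\cite{Best}. With their help
Gallot, Moree and Zudilin~\cite{GMZ} reached
$m>2.7139\cdot10^{1\,667\,658\,416}$; see~\cite{MR2} for a recent refinement.
This bound combines the divisors of $k$ found by Moree et al.~\cite{MRU}, a long
machine computation, and a theorem linking the two. That theorem, the main
result of~\cite{GMZ}, is Theorem~\ref{main} below. Our aim is to simplify its
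proof; the other two ingredients are not touched.

The hard part is to locate $m$ with respect to $k$ to second order and with an
explicit error. Throughout we write $c=\log2$.

\begin{Thm}
\label{th:As}
Let the positive integer $m$ and the real number $k\ge10^5$ satisfy
\eqref{EME}, and define $\theta$ by
\begin{equation}
\label{theta}
m=\frac kc+\frac32+\frac\theta k.
\end{equation}
Then
$$
|\theta-\theta_0|<\frac{2\cdot10^4}k,
\qquad\text{where}\quad
\theta_0=c\Bigl(\frac{25}{12}-3c\Bigr)=0.00269\dots\,.
$$
\end{Thm}

\begin{cor}
\label{cor:1}
If the integer $m>10^9$ and the real number $k>0$ satisfy \eqref{EME}, then
\begin{equation}
\label{approx}
0<\log2-\frac{2k}{2m-3}<\frac1{90(2m-3)^2}.
\end{equation}
\end{cor}

Two proofs of estimates of this strength are known to us. The one
in~\cite[Section~2]{GMZ} leads to a combination of rational functions of
$e^{k/m}$, whose sign at two points is settled by a computation that is not
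displayed. Mehdi-Nezhad and Rahimi~\cite[Theorem~5.5]{MR1} have given a second,
fully explicit proof, based on the moments $\sum_jj^re^{-jk/m}$. Both proofs fix
$m$ and let $k$ vary. The terms of \eqref{EME} are then compared with a geometric
progression whose ratio $e^{-k/m}$ is near $\frac12$ but moves with~$k$. Two
rounds of estimates result: first the terms are expanded, summed and the tails
removed, and then the sums so obtained are expanded around $k/m=\log2$.

We fix $k$ and let $m$ vary instead, and we expand $x^k2^{-x}$ about its maximum
at $x=k/c$. The ratio is now exactly $\frac12$, so the sums that occur are
integers and the second round disappears. Since the expansion is made at a
maximum, one error bound holds on the whole real line, and there are no tails to
remove either. Lemma~\ref{lem:As} and three polynomial identities thus replace
\cite[Lemmas~5.4 and 5.8--5.10]{MR1}. This change of viewpoint is the new point
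of the note. Expanding at the maximum is of course the familiar first step of
Laplace's method. Trapping the root between two test points is common to
\cite{GMZ} and~\cite{MR1}, and the moments \eqref{moments} are also used
in~\cite{MR1}.

Let $\nu_p$ denote the $p$-adic valuation. For a positive integer $N$, let
$\mathcal P(N)$ be the set of primes $p$ such that $p-1\mid N$ or $3$ is a
primitive root modulo~$p$.

\begin{Thm}[{\cite[Theorem~2]{GMZ}}]
\label{main}
Let $(m,k)$ be a non-trivial solution of \eqref{EME} and $N$ a positive divisor
of~$k$. Write $(\log2)/(2N)=[a_0,a_1,a_2,\dots]$ as a regular continued
fraction, with convergents $p_i/q_i=[a_0,\dots,a_i]$. Then there is an index $j$
with the following properties:
\begin{itemize}
\item[(a)] $j$ is even;
\item[(b)] $a_{j+1}\ge180N-2$;
\item[(c)] $(q_j,6)=1$;
\item[(d)] every $p\in\mathcal P(N)$ that divides $q_j$ satisfies
$$\nu_p(q_j)=\nu_p(3^{p-1}-1)+\nu_p(N)+1.$$
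\end{itemize}
For the least such index $j=j(N)$ we have $m>q_j/2$.
\end{Thm}

To apply Corollary~\ref{cor:1} one has to know that $m>10^9$, and for this
\cite{GMZ} quotes Moser's theorem. We observe that a single one of Moser's four
congruences suffices, together with the odd primes up to~$29$. Apart from this
shortcut, the arithmetic part of our proof follows \cite{Moser} and~\cite{GMZ}.
We include it in full, so that only textbook facts are quoted.

Theorem~\ref{th:As} and its corollary are proved in Section~\ref{s2}, and
Theorem~\ref{main} in Section~\ref{s3}. Section~\ref{s4} contains two remarks
that are not needed for the proofs.

\section{Asymptotic dependence of $m$ on $k$}
\label{s2}

Write $y_+=\max(y,0)$. For real $w$ put
$$
g(w)=\Bigl(1+\frac wk\Bigr)_+^k\,e^{-w},
\qquad
P(w)=1-\frac{w^2}{2k}+\frac{w^3}{3k^2}+\frac{w^4}{8k^2}.
$$
Thus $g(w)$ is the value of $x_+^k2^{-x}$ at $x=(k+w)/c$, divided by its maximum.
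The inequality $1+y\le e^y$ gives $0\le g\le1$.

\begin{Lem}
\label{lem:As}
For $k\ge4$ and all real $w$ we have $|g(w)-P(w)|\le2\max(1,w^6)/k^3$.
\end{Lem}

\begin{proof}
If $w^2\ge k$, then each of $1$, $w^2/k$, $|w|^3/k^2$, $w^4/k^2$ is at most
$w^6/k^3$. The claim follows because $|g-1|\le1$ and
$1+\frac12+\frac13+\frac18<2$.

If $w^2<k$, then $|w/k|<\frac12$ and $g(w)=e^{-u}$, where
$$
0\le u=w-k\log\Bigl(1+\frac wk\Bigr)
=\frac{w^2}{2k}-\frac{w^3}{3k^2}+\frac{w^4}{4k^3}-\dotsb.
$$
In absolute value, every tail of this series is at most twice its first term.
We also have $|e^{-u}-1+u-u^2/2|\le u^3/6$. Hence the three summands in
\begin{align*}
g(w)-P(w)
&=\Bigl(e^{-u}-1+u-\frac{u^2}2\Bigr)
-\Bigl(u-\frac{w^2}{2k}+\frac{w^3}{3k^2}\Bigr)\\
&\qquad+\frac12\Bigl(u-\frac{w^2}{2k}\Bigr)\Bigl(u+\frac{w^2}{2k}\Bigr)
\end{align*}
are bounded in absolute value by $w^6/(6k^3)$, $w^4/(2k^3)$ and $|w|^5/(2k^3)$,
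respectively.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:As}}]
The function $F(x)=\sum_{j\ge1}(1-j/x)_+^k$ is non-decreasing for $x>0$, and
\eqref{EME} says that $F(m)=1$. We determine the sign of $F(x)-1$ at points
$$
x=\frac kc+h,\qquad h=\frac32+\varepsilon,\qquad|\varepsilon|\le\frac1k.
$$
For every $j\ge0$ we have $(x-j)_+^k=(k/c)^k\,2^{h-j}g\bigl(c(h-j)\bigr)$.
Therefore $F(x)-1$ has the sign of $\Delta[g]$, where
$$
\Delta[f]=\sum_{j\ge1}2^{-j}f\bigl(c(h-j)\bigr)-f(ch).
$$

Shifting $j$ by one shows that the moments $Q_r=\sum_{j\ge1}j^r2^{-j}$ satisfy
$Q_r=1+\sum_{i<r}\binom riQ_i$, so that
\begin{equation}
\label{moments}
Q_0,Q_1,\dots,Q_6=1,\ 2,\ 6,\ 26,\ 150,\ 1082,\ 9366.
\end{equation}
Consequently $\Delta[1]=0$ and
\begin{alignat*}{2}
\Delta[w^2]&=c^2(-4h+6)&&=-4c^2\varepsilon,\\
\Delta[w^3]&=c^3(-6h^2+18h-26)&&=-c^3\bigl(\tfrac{25}2+6\varepsilon^2\bigr),\\
\Delta[w^4]&=c^4(-8h^3+36h^2-104h+150)&&=c^4(48-50\varepsilon-8\varepsilon^3).
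\end{alignat*}
These identities give
$$
k^2\Delta[P]=2c^2(k\varepsilon-\theta_0)
-\bigl(\tfrac{25}4c^4\varepsilon+2c^3\varepsilon^2+c^4\varepsilon^3\bigr),
$$
and the last bracket is less than $10/k$ in absolute value. Since $0<ch<2$ and
$|c(h-j)|\le j$ for $j\ge1$, Lemma~\ref{lem:As} gives
$k^2|\Delta[g-P]|\le2(Q_6+2^6)/k=18860/k$. Altogether,
\begin{equation}
\label{key}
\bigl|k^2\Delta[g]-2c^2(k\varepsilon-\theta_0)\bigr|<\frac{19000}k.
\end{equation}

Now let $x_\pm$ be the two points with $k\varepsilon=\theta_0\pm2\cdot10^4/k$.
They satisfy $|\varepsilon|\le1/k$ because $k\ge10^5$. As $2c^2>0.96$, it follows
from \eqref{key} that $F(x_-)<1<F(x_+)$. Hence $x_-<m<x_+$, which is the
assertion.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:1}}]
From $2m^k=1^k+\dots+m^k>\int_0^mt^k\,\d t$ we get $k>m/2-1>4\cdot10^8$. So
Theorem~\ref{th:As} gives $|\theta-\theta_0|<0.00005$, and in particular
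\begin{equation}
\label{range}
0<\theta<0.00275.
\end{equation}
By \eqref{theta},
$$
(2m-3)^2\Bigl(c-\frac{2k}{2m-3}\Bigr)
=4\Bigl(\frac kc+\frac\theta k\Bigr)\frac{c\theta}k
=4\theta+\frac{4c\theta^2}{k^2},
$$
which is positive and less than $0.0111<1/90$.
\end{proof}

\section{The proof of the main theorem}
\label{s3}

In this section $k$ is a positive integer and $S(n)=\sum_{j=0}^{n-1}j^k$, so that
\eqref{EME} reads $S(m)=m^k$. We begin with a case of the Carlitz--von Staudt
congruence~\cite{Carlitz} and its standard proof (cf.~\cite[Section~2]{Moree}).

\begin{Lem}
\label{lem:staudt}
Let $p$ be an odd prime and $e=\nu_p(n)\ge1$. Modulo $p^e$, the sum $S(n)$ is
congruent to $-n/p$ if $p-1\mid k$, and to $0$ otherwise.
\end{Lem}

\begin{proof}
If $p-1\mid k$, then $S(p)\equiv-1\pmod p$ by Fermat's theorem. If not, then
$S(p)\equiv0\pmod p$, because $b^kS(p)\equiv S(p)$ for a primitive root~$b$. It
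remains to show that $S(n)\equiv lS(p)\pmod{p^e}$, where $l=n/p$. This is clear
for $e=1$. For $e\ge2$ both $l^2$ and $pl$ are divisible by $p^e$, so
$$
S(n)=\sum_{j=0}^{l-1}\sum_{i=0}^{p-1}(j+il)^k
\equiv\sum_{j=0}^{l-1}\Bigl(pj^k+kj^{k-1}\,pl\,\frac{p-1}2\Bigr)
\equiv pS(l)\pmod{p^e},
$$
and we conclude by induction on~$e$.
\end{proof}

The assertions of the next lemma are known; see \cite{Moser} and~\cite{Moree}.

\begin{Lem}
\label{lem:moser}
If $(m,k)$ is a non-trivial solution of \eqref{EME}, then $k$ is even,
$3\nmid m$ and $m>10^9$.
\end{Lem}

\begin{proof}
For $m\le4$ we have $S(m)/m^k\le14/16$, so $m\ge5$. If $k$ were odd, then $m-1$
would divide $\sum_{j=0}^{m-1}\bigl(j^k+(m-1-j)^k\bigr)=2m^k$ and hence
divide~$2$. So $k$ is even. If $3\mid m$, then Lemma~\ref{lem:staudt} gives
$\nu_3(S(m))=\nu_3(m)-1<\nu_3(m^k)$, which is impossible.

Put $L=2m-1\ge9$. Pairing $j$ with $L-j$ gives $S(L)\equiv2S(m)=2m^k\pmod L$,
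that is,
$$
2^kS(L)\equiv2\pmod L.
$$
Let $p$ be a prime factor of~$L$. Then $p\nmid S(L)$, so Lemma~\ref{lem:staudt}
forces $p-1\mid k$ and $p^2\nmid L$, and the congruence yields
$-L/p\equiv2\pmod p$. Thus $L$ is square-free and each of its prime factors
divides $2+\sum_{p\mid L}L/p$. It follows that
$$
\frac2L+\sum_{p\mid L}\frac1p\ge1.
$$
If $L$ has at most four prime factors, the left-hand side is at most
$\frac29+\frac13+\frac15+\frac17+\frac1{11}<0.99$. If it has five to eight, then
$L\ge15015$ and the left-hand side is at most
$$
\frac2{15015}+\Bigl(\frac13+\frac15+\frac17+\frac1{11}+\frac1{13}+\frac1{17}
+\frac1{19}+\frac1{23}\Bigr)<0.0002+0.999<1.
$$
So $L$ has at least nine prime factors, and
$L\ge3\cdot5\cdot7\dotsm29>3\cdot10^9$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
We argue as in \cite[Section~3]{GMZ}. Put $\xi=(\log2)/(2N)$ and $M=2m-3$. By
Lemma~\ref{lem:moser} and Corollary~\ref{cor:1},
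\begin{equation}
\label{xi}
0<\xi-\frac{k/N}M<\frac1{180NM^2}.
\end{equation}
We use two facts about an irrational number $\xi$ \cite[Chapter~X]{HW}. A
fraction with denominator $q$ that lies within $1/(2q^2)$ of $\xi$ is a
convergent (Legendre), and every convergent satisfies
$$
(-1)^i\Bigl(\xi-\frac{p_i}{q_i}\Bigr)>\frac1{(a_{i+1}+2)q_i^2}.
$$
By the first fact, $(k/N)/M=p_i/q_i$ for some $i$, and $q_i\mid M$. By the second
fact and \eqref{xi}, the index $i$ is even and $a_{i+1}+2>180N$. Moreover
$(M,6)=1$ since $3\nmid m$. So $i$ satisfies (a), (b) and~(c).

For (d), we pair $j$ with $M-j$ and get
$S(M)\equiv2S(m-1)=2m^k-2(m-1)^k\pmod M$. As $2m\equiv3\pmod M$, this means that
\begin{equation}
\label{M}
2^kS(M)\equiv2(3^k-1)\pmod M.
\end{equation}
Let $p\in\mathcal P(N)$ divide $q_i$; then $p\mid M$ and $p\ge5$. Suppose that
$p-1\nmid k$. Since $N\mid k$, the number $3$ must be a primitive root
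modulo~$p$, so $p\nmid3^k-1$. But $p\mid S(M)$ by Lemma~\ref{lem:staudt}, which
contradicts~\eqref{M}. Hence $p-1\mid k$, and Lemma~\ref{lem:staudt} gives
$\nu_p(S(M))=\nu_p(M)-1$. By~\eqref{M},
$$
\nu_p(M)-1=\nu_p(3^k-1)=\nu_p(3^{p-1}-1)+\nu_p(k).
$$
The last step is the usual rule $\nu_p(A^r-1)=\nu_p(A-1)+\nu_p(r)$, valid for odd
$p\mid A-1$, with $A=3^{p-1}$ and $r=k/(p-1)$. Finally, $q_ik=p_iNM$ and
$p\nmid p_i$, so
$$
\nu_p(q_i)=\nu_p(M)+\nu_p(N)-\nu_p(k)=\nu_p(3^{p-1}-1)+\nu_p(N)+1.
$$
Thus $i$ has all four properties. The least index $j$ with these properties
therefore exists, and $q_j\le q_i\le M<2m$.
\end{proof}

\section{Miscellaneous}
\label{s4}

\subsection{{\tt The expansion of $k$ in terms of $m$}}

Theorem~\ref{th:As} also contains \cite[Theorem~1]{GMZ}. Let the integer $m>10^9$
and the real number $k>0$ satisfy \eqref{EME}, and write
$$
k=c\Bigl(m-\frac32-\frac{C_m}m\Bigr),
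\qquad\text{so that}\quad C_m=\frac{m\theta}k.
$$
By \eqref{theta} and \eqref{range} we have $0<m/k-1/c<2/k$, and in particular
$m/k<1.443$. Hence $0<C_m<0.004$ and $C_m=\frac{25}{12}-3\log2+O(1/m)$, which are
the two assertions of that theorem.

\subsection{{\tt The size of the error term}}

We have kept the proof short at the expense of the constant in
Theorem~\ref{th:As}. The estimate of \cite[Theorem~5.5]{MR1} is sharper: it
places $C_m-(\frac{25}{12}-3\log2)$ between $-87/m$ and $116/m$ for $m\ge10^5$.
For non-trivial solutions the loss does no harm. When $m>10^9$, the bound
$|\theta-\theta_0|<0.00005$ puts $C_m$ within $10^{-4}$ of
$\frac{25}{12}-3\log2$. This is also enough for the improved lower bound
$m>6.2612\cdot10^{1\,667\,658\,425}$ of \cite[Theorem~1]{MR2}.

\begin{thebibliography}{99}

\bibitem{Best}
\textsc{M.\,R.~Best} and \textsc{H.\,J.\,J.~te Riele},
On a conjecture of Erd\H{o}s concerning sums of powers of integers,
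Report NW 23/76 (Mathematisch Centrum, Amsterdam, 1976).

\bibitem{BJM}
\textsc{W.~Butske}, \textsc{L.\,M.~Jaje} and \textsc{D.\,R.~Mayernik},
On the equation $\sum_{p\mid N}\frac1p+\frac1N=1$, pseudoperfect numbers, and
perfectly weighted graphs,
\emph{Math. Comp.} \textbf{69} (2000), 407--420.

\bibitem{Carlitz}
\textsc{L.~Carlitz},
The Staudt--Clausen theorem,
\emph{Math. Mag.} \textbf{34} (1960/1961), 131--146.

\bibitem{GMZ}
\textsc{Y.~Gallot}, \textsc{P.~Moree} and \textsc{W.~Zudilin},
The Erd\H{o}s--Moser equation $1^k+2^k+\dots+(m-1)^k=m^k$ revisited using
continued fractions,
\emph{Math. Comp.} \textbf{80} (2011), 1221--1237; arXiv:0907.1356.

\bibitem{HW}
\textsc{G.\,H.~Hardy} and \textsc{E.\,M.~Wright},
\emph{An introduction to the theory of numbers}, 6th edition
(Oxford University Press, Oxford, 2008).

\bibitem{MR1}
\textsc{E.~Mehdi-Nezhad} and \textsc{A.\,M.~Rahimi},
Uniform estimates for the Erd\H{o}s--Moser equation and its analogue in
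arithmetic progressions,
preprint arXiv:2610.39315 (2026).

\bibitem{MR2}
\textsc{E.~Mehdi-Nezhad} and \textsc{A.\,M.~Rahimi},
A two-sided continued-fraction criterion for the Erd\H{o}s--Moser equation and
Erd\H{o}s's 1949 problem,
preprint arXiv:2611.28637 (2026).

\bibitem{Moree}
\textsc{P.~Moree},
Moser's mathemagical work on the equation $1^k+2^k+\dots+(m-1)^k=m^k$,
\emph{Rocky Mountain J. Math.} \textbf{43} (2013), 1707--1737.

\bibitem{MRU}
\textsc{P.~Moree}, \textsc{H.~te Riele} and \textsc{J.~Urbanowicz},
Divisibility properties of integers $x$, $k$ satisfying $1^k+\dots+(x-1)^k=x^k$,
\emph{Math. Comp.} \textbf{63} (1994), 799--815.

\bibitem{Moser}
\textsc{L.~Moser},
On the diophantine equation $1^n+2^n+3^n+\dots+(m-1)^n=m^n$,
\emph{Scripta Math.} \textbf{19} (1953), 84--88.

\end{thebibliography}
\end{document}
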